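\documentclass[prx, aps, twocolumn, amsmath, longbibliography]{revtex4-2}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\def \br{{\bf r}}
\def \bj{{\bf j}}
\def \cE{\mathcal{E}}
\def \cA{\mathcal{A}}
\def \md{\mathrm{d}}

\begin{document}
\title{Sharp bounds on the critical current across the weak-link to tunneling crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on the critical current $I_c$ of an atomic Josephson junction that hold at every barrier height and width. They involve a single static quantity, the energy $E_s$ of a black soliton pinned at the barrier. For the three-dimensional Gross-Pitaevskii equation with arbitrary transverse confinement, we prove that no stationary state, with or without vortices, carries a current above $E_s/2\hbar$. For any symmetric single-humped barrier in a uniform channel, we prove that a stable flow exists at every current below $E_s/\sqrt{6}\hbar$. Both constants are optimal: the first is the tunneling value and the second is the hydrodynamic value. In a uniform channel, the formula $\hbar I_c\approx0.45E_s$ is therefore accurate to $11\%$ throughout the crossover, with no adjustable parameter. For a harmonically confined junction between phase-rigid reservoirs, we obtain a lower bound with $\sqrt6$ replaced by $1+\pi/2$, provided that the pinned soliton is stable.
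\end{abstract}
\maketitle

\section{Introduction}

The critical current is the basic characteristic of a Josephson junction \cite{Josephson1962,Likharev1979}. In a Bose-Einstein condensate it is well understood in two limits. A wide and low barrier is described by hydrodynamics, and steady flow ends when the local velocity reaches the local sound speed \cite{Hakim1997,Watanabe2009,Leszczyszyn2009}. A high barrier is described by an expansion in the tunneling amplitude \cite{Meier2001,Zaccanti2019,Singh2020}. Between these limits there is no small parameter. Solutions are known for $\delta$-shaped and rectangular barriers in one dimension \cite{Hakim1997,Piazza2010}, while realistic barriers are treated numerically \cite{Xhani2020}.

Singh \emph{et al.} recently followed the whole crossover in a three-dimensional (3D) condensate by tuning the height of a Gaussian barrier \cite{Singh2025}. They reproduced the measured critical velocity with simulations. Their analytical description uses one formula on each side of the crossover, both derived for rectangular barriers in a transversely uniform gas. Related crossovers have since been studied in ring traps \cite{Nesti2026}, vortex channels \cite{Masalaeva2026} and homogeneous gases \cite{Rajkov2026}. We are not aware of an expression for the critical current that covers the intermediate regime for general barriers with a controlled error.

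In this work, we obtain such an expression by relating $I_c$ to the energy $E_s$ of a black soliton pinned at the barrier. In a narrow channel, this is the activation energy of a phase slip. The ratio $E_s/\hbar I_c$ is known to equal $2$ for an ideal tunnel junction and $\sqrt6$ for a uniform wire \cite{Langer1967}, and the closeness of these two numbers is familiar from superconducting nanowires \cite{Tinkham2002}. We show that they are the extreme values of the ratio over all symmetric single-humped planar barriers. The resulting upper bound on $I_c$ holds in any channel geometry, including the harmonic tube of Ref.~\cite{Singh2025}. We also give a lower bound for 3D junctions between phase-rigid reservoirs.

\section{Theoretical setup}

We consider a condensate at zero temperature in an infinite channel along $x$. In the frame of the barrier, stationary states obey the Gross-Pitaevskii equation
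\begin{equation}\label{eq:gp}
\mu\psi=\Bigl(-\frac{\hbar^2}{2m}\nabla^2+V_\perp(y,z)+V_\mathrm{b}+g|\psi|^2\Bigr)\psi ,
\end{equation}
with $g>0$. The barrier $V_\mathrm{b}\ge0$ is even in $x$ and vanishes as $|x|\to\infty$. It may be a continuous function or a $\delta$ sheet. In Ref.~\cite{Singh2025}, $V_\perp$ is harmonic and $V_\mathrm{b}=V_0\exp(-2x^2/w^2)$.

We call the junction \emph{planar} if $V_\perp=0$, the channel has a constant cross section $\cA$ with reflecting (Neumann) or periodic walls, and $V_\mathrm{b}$ depends only on $x$. This includes the one-dimensional problem. A planar barrier is \emph{single-humped} if $V_\mathrm{b}$ does not increase with $|x|$.

Let $\psi_0>0$ be the ground state at chemical potential $\mu$. Its density $n=\psi_0^2$ is bounded and integrable over the cross section. With the standard substitution $\psi=\psi_0u$ \cite{Lassoued1999}, Eq.~\eqref{eq:gp} becomes
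\begin{equation}\label{eq:u}
-\frac{\hbar^2}{2m}\nabla\cdot(n\nabla u)=gn^2(1-|u|^2)u .
\end{equation}
The grand potential, measured from that of the ground state, is
\begin{equation}\label{eq:E}
\cE[u]=\int\md\br\Bigl[\frac{\hbar^2}{2m}n|\nabla u|^2+\frac g2n^2(1-|u|^2)^2\Bigr].
\end{equation}
The trap and the barrier now enter only through $n$.

The atom current $I$ is the flux of $\bj=(\hbar/m)\,n\,\mathrm{Im}(u^*\nabla u)$ through a cross section. We define $I_c$ as the supremum of $|I|$ over all stationary states at the given $\mu$.

A \emph{kink} is a real function $\chi(\br)$ of finite energy, with $|\chi|\le1$, that equals $-1$ far to the left and $+1$ far to the right. The soliton energy is
\begin{equation}\label{eq:Es}
E_s=\inf\{\cE[\chi]:\ \chi\text{ is a kink, odd in }x\}.
\end{equation}
It is the grand potential of the lowest antisymmetric state $\psi_s$, which is a black soliton with its node at the barrier center, minus that of $\psi_0$. Neither state carries a current.

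\section{Critical current versus soliton energy}

Our first result holds for any confinement and any barrier. Every stationary state and every kink satisfy $2\hbar|I|\le\cE[\chi]$ (Appendix~\ref{App:upper}), and hence
\begin{equation}\label{eq:upper}
\hbar I_c\le \frac{E_s}{2}.
\end{equation}
The stationary state need not be symmetric or stable, and it may contain vortex rings or lines. Above this current, the flow is necessarily time dependent.

Because Eq.~\eqref{eq:Es} is variational, any trial kink gives a valid bound. The choice $\chi=\tanh(x/\ell)$, which is a limit of kinks, yields for every length $\ell$
\begin{equation}\label{eq:explicit}
\hbar I_c\le\frac14\int\md\br\,\mathrm{sech}^4\Bigl(\frac x\ell\Bigr)\Bigl(\frac{\hbar^2n}{m\ell^2}+gn^2\Bigr).
\end{equation}
The right-hand side contains only the equilibrium density. Equations~\eqref{eq:upper} and \eqref{eq:explicit} remain valid when the center of a trapped cloud is hydrodynamic while its edge tunnels, and they require no trap-averaged chemical potential.

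Our second result concerns planar junctions with a single-humped barrier of any height, width and shape. For every $|I|<E_s/\sqrt6\hbar$ there is a stationary flow with the following properties (Appendix~\ref{App:lower}):
\begin{enumerate}
\item[(i)] it depends only on $x$, and $2n/3\le|\psi|^2\le n$ everywhere;
\item[(ii)] it tends to a uniform subsonic flow as $|x|\to\infty$;
\item[(iii)] it is energetically stable, meaning that the second variation of $\cE$ is positive for all localized 3D perturbations.
\end{enumerate}
Together with Eq.~\eqref{eq:upper}, this gives
\begin{equation}\label{eq:main}
\boxed{\ \frac{E_s}{\sqrt6}\le\hbar I_c\le\frac{E_s}{2}\ }
\end{equation}
The same bounds hold if $I_c$ is defined using only stable flows, or only flows that depend on $x$ alone.

Across the crossover, $I_c$ can change by many orders of magnitude, whereas $\hbar I_c/E_s$ stays between $0.408$ and $0.5$. In particular,
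\begin{equation}\label{eq:formula}
\hbar I_c\approx0.45\,E_s
\end{equation}
differs from the exact critical current by less than $11\%$.

Our third result is a lower bound for arbitrary transverse confinement. We use the rigid boundary conditions of weak-link theory \cite{Likharev1979}, in which two reservoirs impose $\psi=\psi_0e^{\pm i\phi/2}$ at $x=\pm d$. The quantities $I_c$, $E_s$ and $\psi_s$ then refer to the region $|x|<d$. Suppose that the soliton is stable there, in the sense that
\begin{equation}\label{eq:stab}
\hat H_s=-\frac{\hbar^2}{2m}\nabla^2+V_\perp+V_\mathrm{b}+g\psi_s^2-\mu\ \ge0
\end{equation}
on functions that vanish at $x=\pm d$. Then (Appendix~\ref{App:3d})
\begin{equation}\label{eq:3d}
\frac{E_s}{1+\pi/2}\le\hbar I_c\le\frac{E_s}{2},
\end{equation}
so that $\hbar I_c/E_s$ lies between $0.388$ and $0.5$. Condition~\eqref{eq:stab} does not require a sinusoidal current-phase relation. For a Gaussian barrier and any fixed $d$, it holds once $V_0$ is large enough.

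\section{Hydrodynamic and tunneling limits}

Neither constant in Eq.~\eqref{eq:main} can be improved (Appendix~\ref{App:opt}). For one-dimensional flow, the lower bound is an equality at zero barrier height. The upper bound is approached by a $\delta$ barrier of growing strength.

To describe a moving barrier, we consider a gas at rest with chemical potential $\mu_0$ and line density $n_1$. In the frame of a barrier with velocity $v$, the current is $n_1v$ and the chemical potential is $\mu=\mu_0+mv^2/2$. In any geometry, stationary flow therefore requires
\begin{equation}\label{eq:vnec}
2\hbar n_1v\le E_s(\mu_0+mv^2/2).
\end{equation}
For a planar single-humped barrier and $v<c_s=\sqrt{\mu_0/m}$, stable flow is guaranteed if
\begin{equation}\label{eq:vsuf}
\sqrt6\,\hbar n_1v<E_s(\mu_0+mv^2/2).
\end{equation}
The accuracy quoted for Eq.~\eqref{eq:formula} refers to the current at fixed $\mu$. Since $v$ appears on both sides of Eqs.~\eqref{eq:vnec} and \eqref{eq:vsuf}, the window for the critical velocity $v_c$ is wider, and Eq.~\eqref{eq:vnec} gives no restriction for very weak barriers.

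The hydrodynamic prediction follows from Eq.~\eqref{eq:vsuf} by a crude estimate of $E_s$. For a continuous planar barrier of height $V_0<\mu$, the density is smallest at $x=0$, where Eq.~\eqref{eq:gp} gives $gn(0)\ge\mu-V_0$. The integrand of $\cE[\chi]$ is at least $\hbar n\sqrt{gn/m}\,(1-\chi^2)|\partial_x\chi|$, so that
\begin{equation}
E_s\ge\frac{4\hbar\cA}{3g\sqrt m}\,(\mu-V_0)^{3/2}.
\end{equation}
Equation~\eqref{eq:vsuf} is thus satisfied whenever
\begin{equation}\label{eq:lda}
\frac{V_0}{\mu_0}<1+\frac{v^2}{2c_s^2}-\frac32\Bigl(\frac v{c_s}\Bigr)^{2/3}.
\end{equation}
This is the wide-barrier criterion of Refs.~\cite{Hakim1997,Watanabe2009,Leszczyszyn2009}. Its expansion at small $V_0$ is the weak-link formula $v_c/c_s\approx1-\sqrt{3V_0/2\mu_0}$ used in Ref.~\cite{Singh2025}. Equation~\eqref{eq:lda} allows no subsonic flow for $V_0\ge\mu_0$. The full $E_s$ includes quantum pressure and remains positive there, so Eq.~\eqref{eq:vsuf} continues into the tunneling regime.

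\section{Conclusions and outlook}

We have shown that the energy of a pinned black soliton controls the critical current across the weak-link to tunneling crossover. For planar single-humped barriers, the hydrodynamic and tunneling values of $\hbar I_c/E_s$ enclose all intermediate cases, and one formula with a guaranteed error replaces the two limiting ones. Read in reverse, the bounds determine the energy of a planar phase slip from a measured critical current.

The results are statements about stationary mean-field flow at zero temperature, and we have not compared them with measured data. In a harmonic tube with infinitely long leads, we have proved only the upper bound. A matching lower bound there would have to control surface modes and vortex entry, and remains open. The emission of vortex rings and rarefaction pulses above $I_c$ \cite{Singh2025} also lies outside our analysis. The upper bound could be tested in that experiment by evaluating Eq.~\eqref{eq:explicit} with the equilibrium density.

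\appendix

\section{Upper bound in arbitrary geometry}\label{App:upper}

In the appendices we set $\hbar=m=1$ and write $u=fe^{i\theta}$ locally wherever $f=|u|>0$. For a localized test function $\varphi$, Eq.~\eqref{eq:u} gives
\begin{equation}\label{eq:weak}
\mathrm{Re}\!\int\! n\nabla u\cdot\nabla\varphi^*=2g\,\mathrm{Re}\!\int\! n^2(1-f^2)u\varphi^* .
\end{equation}

\emph{The modulus satisfies $f\le1$.} We use a standard cutoff argument \cite{Brezis1984}. Let $G=(f-1)_+$, where the subscript denotes the positive part. Let $\omega$ be a smooth cutoff that equals $1$ for $|\br|<R$ and $0$ for $|\br|>2R$. Taking $\varphi=\omega^4Gu/f$ and using $f(f+1)\ge G^2$, we find
\begin{align}
2g\!\int\! n^2G^4\omega^4&\le-\!\int\! n\bigl(\omega^4|\nabla G|^2+4\omega^3G\nabla G\cdot\nabla\omega\bigr)\nonumber\\
&\le4\!\int\! nG^2\omega^2|\nabla\omega|^2 .
\end{align}
The Cauchy-Schwarz inequality then gives $g^2\int n^2G^4\omega^4\le4\int|\nabla\omega|^4=O(1/R)$. Hence $G=0$.

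Taking $\varphi=u$ times a squared cutoff now shows that $\int n|\nabla u|^2$ is finite over any bounded range of $x$. Equation~\eqref{eq:weak} and $\nabla\cdot\bj=0$ can therefore be tested with any bounded function that vanishes at large $|x|$ and has finite $\int n|\nabla\varphi|^2$.

\emph{Eliminating the interaction.} Let $\chi$ be any kink. We define the region $D=\{|\chi|<f\}$ and set $h=\chi/f$ on $D$. This region is bounded in $x$ and contains no zero of $u$. Since $1-\chi^2=(1-f^2)+(f^2-\chi^2)$,
\begin{equation}\label{eq:amgm}
(1-\chi^2)^2\ge4(1-f^2)(f^2-\chi^2).
\end{equation}
We take $\varphi=u(1-h^2)$ on $D$ and $\varphi=0$ elsewhere. This is a Lipschitz function of $(u,\chi)$, so it is admissible, and Eq.~\eqref{eq:weak} becomes
\begin{multline}\label{eq:test}
2g\int_D n^2(1-f^2)(f^2-\chi^2)\\
=\int_D n\bigl[(1-h^2)|\nabla u|^2-2fh\nabla f\cdot\nabla h\bigr].
\end{multline}
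We restrict the integral in $\cE[\chi]$ to $D$ and insert Eqs.~\eqref{eq:amgm} and \eqref{eq:test}. This gives $\cE[\chi]\ge\int_Dn\,W$, with
\begin{align}
W={}&\tfrac12|h\nabla f+f\nabla h|^2-2fh\nabla f\cdot\nabla h\nonumber\\
&+(1-h^2)\bigl(|\nabla f|^2+f^2|\nabla\theta|^2\bigr).
\end{align}

\emph{Reduction to a flux.} We now complete squares, as in a Bogomol'nyi bound. First,
\begin{align}
W={}&\frac{2-h^2}{2}\Bigl|\nabla f-\frac{fh\nabla h}{2-h^2}\Bigr|^2\nonumber\\
&+f^2(1-h^2)\Bigl(|\nabla\theta|^2+\frac{|\nabla h|^2}{2-h^2}\Bigr).
\end{align}
The function $H(h)=h\sqrt{2-h^2}$ has derivative $2(1-h^2)/\sqrt{2-h^2}$ and satisfies $H(\pm1)=\pm1$. Dropping the first square, we obtain
\begin{equation}\label{eq:flux}
nW\ge nf^2|\nabla\theta|\,\frac{2(1-h^2)}{\sqrt{2-h^2}}|\nabla h|=|\bj|\,|\nabla H| .
\end{equation}

To handle points where $u$ and $\chi$ vanish together, let $0<\epsilon<1$. Let $H_\epsilon$ be $H$ evaluated at $\chi/\max(f,\epsilon)$, with this argument truncated to $[-1,1]$. Then $H_\epsilon=\pm1$ at the two ends of the channel, and current conservation gives $\int\bj\cdot\nabla H_\epsilon=2I$.

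Where $f>\epsilon$, $\nabla H_\epsilon$ equals $\nabla H$ in $D$ and vanishes outside $D$. Where $f\le\epsilon$, we have $|\bj|\le nf|\nabla u|$ and $|\nabla H_\epsilon|\le\sqrt2|\nabla\chi|/\epsilon$. Equation~\eqref{eq:flux} therefore yields
\begin{equation}
2|I|\le\cE[\chi]+\sqrt2\int_{0<f\le\epsilon}n|\nabla u||\nabla\chi| .
\end{equation}
The last integral tends to zero with $\epsilon$ by dominated convergence. This proves Eq.~\eqref{eq:upper}.

The argument applies unchanged between rigid reservoirs, where $f=1$ and $\chi=\pm1$ at $x=\pm d$.

\section{Lower bound for planar barriers}\label{App:lower}

We integrate the amplitude equation outward from the barrier center, starting at $f^2=2/3$. If the solution runs away to $f=1$, we use it to build a kink of energy at most $\sqrt6\,I$. Otherwise, we use it to construct a stable flow.

\emph{Reduced equation.} The ground state is even, satisfies $n\le\mu/g$, and tends to this value as $|x|\to\infty$. It is also nondecreasing for $x>0$. To see this, suppose that $(x_1,x_2)$ is a maximal interval on which $\partial_x\psi_0<0$. It is bounded, and $\partial_x^2\psi_0(x_1)\le0\le\partial_x^2\psi_0(x_2)$. Equation~\eqref{eq:gp} then gives
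\begin{equation}
V_\mathrm{b}(x_1)+gn(x_1)\le\mu\le V_\mathrm{b}(x_2)+gn(x_2),
\end{equation}
which is impossible for a single hump. For a $\delta$ barrier, monotonicity is explicit (Appendix~\ref{App:opt}).

We introduce the coordinate $s=\int_0^x\md x/n$ and denote $\md/\md s$ by a prime. Equation~\eqref{eq:u} reads $-u''=K(1-|u|^2)u$, where $K=2gn^3$ is even and increases with $|s|$ toward a limit $K_\infty$. A flow with $J=I/\cA>0$ has $\theta'=J/f^2$ and
\begin{equation}\label{eq:f}
f''=N(s,f)\equiv\frac{J^2}{f^3}-K(s)f(1-f^2).
\end{equation}
For an odd kink $\chi(s)$, with $\sigma=1-\chi^2$,
\begin{equation}\label{eq:E1d}
\frac{\cE[\chi]}{\cA}=\int_0^\infty\Bigl(\chi'^2+\frac K2\sigma^2\Bigr)\md s .
\end{equation}
From now on we assume $\sqrt6J<E_s/\cA$. We set $f_*=\sqrt{2/3}$, the point at which $f^4(1-f^2)$ takes its maximum $4/27$.

\emph{Runaway is impossible.} Let $f$ solve Eq.~\eqref{eq:f} with $f(0)=f_*$ and $f'(0)=0$. Suppose that $f'>0$ on $(0,s_1)$ and $f(s_1)=1$. With $\rho=f^2$, we define on $[0,s_1)$ the nonnegative functions
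\begin{gather}
a=\frac{J}{\rho\sqrt{2(1-\rho)}},\qquad r=\frac{\rho'}{4\rho(1-\rho)},\nonumber\\
t=\sqrt{\frac{3\rho-2}{4(1-\rho)}} .
\end{gather}
Differentiation and Eq.~\eqref{eq:f} give
\begin{gather}
a'=2(3\rho-2)\,ar,\qquad t'=2rt+r/t,\label{eq:at}\\
K/2=a^2-r'+2(3\rho-1)r^2 .\label{eq:K}
\end{gather}
Since $f''\le J^2/f^3$ and $f'\ge0$, we have $f'^2\le J^2(3/2-1/\rho)$. This is equivalent to $r\le at$.

We construct the kink as $\chi=\tanh\zeta$, where
\begin{equation}\label{eq:zeta}
\zeta'=a+2r\chi,\qquad\zeta(0)=0 .
\end{equation}
Then $(\sinh\zeta)'\ge a+2r\sinh\zeta$, while Eq.~\eqref{eq:at} and $r\le at$ give $t'\le a+2rt$. Both functions start from zero, so $t\le\sinh\zeta=\chi/\sqrt\sigma$. It follows that
\begin{equation}\label{eq:two}
r\le\frac{a\chi}{\sqrt\sigma},\qquad3\rho-2\le\frac{4\chi^2}{3+\chi^2}.
\end{equation}
Since $t$ diverges at $s_1$, $\chi$ tends to $1$ there. We set $\chi=1$ for $s\ge s_1$ and extend $\chi$ as an odd function.

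To bound its energy, we introduce
\begin{equation}
S=aP+\sigma^2r,\qquad P=\tfrac23(1-\chi)^2(2+\chi).
\end{equation}
We have $\chi'=\sigma\zeta'$, $P'=-2\sigma^2\zeta'$ and $(\sigma^2)'=-4\chi\sigma^2\zeta'$. Equations~\eqref{eq:at}--\eqref{eq:zeta} then give the identity
\begin{equation}\label{eq:id}
\chi'^2+\frac K2\sigma^2+S'=2r\sigma^2\,(B_1+B_2-2a\chi),
\end{equation}
where
\begin{equation}
B_1=(3\rho-1-2\chi^2)\,r,\qquad B_2=(3\rho-2)\frac{aP}{\sigma^2}.
\end{equation}
The second inequality in Eq.~\eqref{eq:two} implies
\begin{equation}
3\rho-1-2\chi^2\le\sigma\,\frac{3+2\chi^2}{3+\chi^2}\le\sigma\Bigl(1+\frac{\chi^2}3\Bigr).
\end{equation}
Using Eq.~\eqref{eq:two} again, together with $\sqrt\sigma\le1-\chi^2/2$, we obtain
\begin{align}
B_1&\le a\chi\sqrt\sigma\,(1+\chi^2/3)\le a\chi,\\
B_2&\le a\chi\,\frac89\,\frac{\chi(2+\chi)}{(1+\chi)^2}\le a\chi .
\end{align}
The right-hand side of Eq.~\eqref{eq:id} is therefore not positive. Since $S\ge0$, integration over $(0,s_1)$ gives
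\begin{equation}
\frac{E_s}{\cA}\le\frac{\cE[\chi]}\cA\le S(0)=\frac43a(0)=\sqrt6\,J ,
\end{equation}
which contradicts our assumption.

\emph{Existence of the flow.} We next find a subsolution, that is, an even function with $f_*\le\underline f\le1$ and $\underline f''\ge N(s,\underline f)$. If $N(0,f_*)\le0$, the constant $f_*$ is one, because $N$ does not increase with $|s|$.

Otherwise, the solution starting from $f_*$ initially rises, and it cannot rise all the way to $1$. If it rises forever while staying below $1$, it serves as $\underline f$. In the remaining case, $f'$ first vanishes at some $s_2>0$ with $f(s_2)<1$. There $N=f''\le0$, and hence $N(s,f(s_2))\le0$ for all $s\ge s_2$. Continuing $f$ by the constant $f(s_2)$ gives $\underline f$.

The constant $1$ is a supersolution, since $N(s,1)>0$. We apply monotone iteration \cite{Sattinger1972},
\begin{equation}
f_{k+1}=(M-\partial_s^2)^{-1}\bigl[Mf_k-N(s,f_k)\bigr],\quad f_0=1,
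\end{equation}
with $M>0$ larger than $\partial_fN$ on $[f_*,1]$. The iterates decrease to an even solution $f$ of Eq.~\eqref{eq:f} that lies above every subsolution. This proves (i).

\emph{Behavior far from the barrier.} The trial function $\tanh(s\sqrt{K_\infty/2})$ gives $E_s/\cA\le\frac43\sqrt{K_\infty/2}$, and hence $J^2<4K_\infty/27$. On $[f_*,1]$, $N(\infty,f)$ therefore has a single zero $f_\infty>f_*$, and it has the sign of $f-f_\infty$.

Any limit of translates of $f$ to infinity solves $f''=N(\infty,f)$ on the whole line, with values in $[f_*,1]$. By the maximum principle it equals $f_\infty$, so $f\to f_\infty$. The asymptotic flow has squared velocity $2\mu(1-f_\infty^2)$ and squared sound speed $\mu f_\infty^2$. It is subsonic because $f_\infty^2>2/3$. This proves (ii).

\emph{Stability.} Transverse gradients add a nonnegative term to the second variation, so it suffices to consider perturbations that depend on $s$ alone. We write $\delta u=e^{i\theta}(\alpha+if\beta)$, with real $\alpha$ and $\beta$ of compact support. After integration by parts, the quadratic term of $\cE/\cA$ is
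\begin{equation}\label{eq:hess}
\frac12\int\Bigl[\Bigl(f\beta'+\frac{2J\alpha}{f^2}\Bigr)^2+\alpha'^2+(\partial_fN)\,\alpha^2\Bigr]\md s .
\end{equation}
Choose $\tilde J>J$ with $\sqrt6\tilde J<E_s/\cA$, and let $\tilde f$ be the corresponding solution. It is a subsolution for $J$, so $q=f-\tilde f$ lies in $[0,1]$. Since $N$ is convex in $f$,
\begin{equation}
-q''+(\partial_fN)\,q\ge(\tilde J^2-J^2)/\tilde f^3\ge\tilde J^2-J^2 .
\end{equation}
This excludes zeros of $q$. The inequality $\int\alpha'^2\ge-\int(q''/q)\alpha^2$ then gives
\begin{equation}
\int\bigl[\alpha'^2+(\partial_fN)\alpha^2\bigr]\md s\ge(\tilde J^2-J^2)\int\alpha^2\,\md s .
\end{equation}
Expression~\eqref{eq:hess} is thus positive for every nonzero perturbation, which proves (iii). Negative currents follow by complex conjugation, and $I=0$ is the ground state.

\section{Lower bound between rigid reservoirs}\label{App:3d}

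Let $E(\phi)$, for $0\le\phi\le\pi$, be the minimum of $\cE$ with $u=e^{\pm i\phi/2}$ at $x=\pm d$. Minimizers exist by the direct method and are stationary states. Multiplying one by $e^{i\epsilon x/2d}$ shows that $E(\phi+\epsilon)\le E(\phi)+\epsilon I+O(\epsilon^2)$. Hence $E$ is Lipschitz, with $E(0)=0$ and $|\md E/\md\phi|\le I_c$. The next two steps adapt convexity arguments used for the uniqueness of Ginzburg-Landau minimizers \cite{Ignat2020}.

\emph{$E$ is convex in $\cos\phi$.} Take minimizers $u_1$ and $u_2$ at $\phi_1\ne\phi_2$, and let $0<\lambda<1$. We regard ${\bf U}=(\sqrt\lambda\,u_1,\sqrt{1-\lambda}\,u_2)$ as a field with four real components. By convexity of the interaction term in the density,
\begin{equation}
\cE[{\bf U}]\le\lambda E(\phi_1)+(1-\lambda)E(\phi_2).
\end{equation}
The two boundary values of ${\bf U}$ are unit vectors. The angle $\phi$ between them obeys $\cos\phi=\lambda\cos\phi_1+(1-\lambda)\cos\phi_2$. Let ${\bf e}$ be the unit vector along their difference, and set
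\begin{equation}
u=|{\bf U}-({\bf U}\cdot{\bf e}){\bf e}|+i\,{\bf U}\cdot{\bf e}.
\end{equation}
This field has boundary values $e^{\pm i\phi/2}$, and it satisfies $|u|=|{\bf U}|$ and $|\nabla u|\le|\nabla{\bf U}|$. Thus $E(\phi)\le\cE[{\bf U}]$, as claimed.

Convexity means that $(\md E/\md\phi)/\sin\phi$ is nondecreasing in $\phi$. Comparison with $\phi\to\pi/2$ gives $\md E/\md\phi\le I_c\sin\phi$ for $\phi<\pi/2$. Using $\md E/\md\phi\le I_c$ for larger $\phi$ and integrating, we find
\begin{equation}\label{eq:Epi}
E(\pi)\le(1+\pi/2)\,I_c .
\end{equation}

\emph{$E(\pi)$ equals $E_s$.} The stationary state $i\psi_s$ satisfies the boundary conditions at $\phi=\pi$. For any other such field $\psi=i\psi_s+\delta\psi$, expansion of the grand potential gives exactly
\begin{equation}
\cE[\psi/\psi_0]-E_s=\langle\delta\psi|\hat H_s|\delta\psi\rangle+\frac g2\int\bigl(|\psi|^2-\psi_s^2\bigr)^2 .
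\end{equation}
Under condition~\eqref{eq:stab}, the right-hand side is nonnegative, so $E(\pi)=E_s$. Equations~\eqref{eq:Epi} and \eqref{eq:upper} then give Eq.~\eqref{eq:3d}.

\section{Optimality of the constants}\label{App:opt}

We consider one-dimensional flows and also set $\mu=g=\cA=1$.

Without a barrier, $\psi_s=\tanh x$, $E_s=4/3$ and $K=2$. For $J^2>8/27$, Eq.~\eqref{eq:f} keeps $f''$ above a positive constant, so there is no bounded solution. Hence $I_c=\sqrt{8/27}=E_s/\sqrt6$, which is the result of Ref.~\cite{Langer1967}.

For $V_\mathrm{b}=Z\delta(x)$, the ground state is $\psi_0=\tanh(|x|+x_0)$. Its central value $\eta=\psi_0(0)$ obeys $Z\eta=1-\eta^2$. The soliton $\tanh x$ is unaffected by the barrier, and
\begin{equation}
E_s=\frac43-2\int_\eta^1(1-\psi^2)\,\md\psi-Z\eta^2=\eta+\frac{\eta^3}3 .
\end{equation}
Stationary flows consist of two gray-soliton segments \cite{Hakim1997}. At asymptotic velocity $v$, the asymptotic density is $b=1-v^2/2$ and the current is $I=bv$. The matching condition for the central density $n_c$ is
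\begin{equation}
(b-n_c)\sqrt{n_c-v^2}=Zn_c .
\end{equation}
For small $v$, it is solved by $n_c=2v^2$ and $Z=(1-5v^2/2)/2v$. As $v\to0$, this family has $Z\to\infty$ and $\eta/2v\to1$, so that $I/E_s\to1/2$.

\end{document}
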